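\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[The atom at zero of the Volterra square-root process]{A martingale proof for the atom at zero of the Volterra square-root process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Friesen, Gerhold and Wiedermann proved that the Volterra square-root process with a rough, regularly varying kernel has an atom at zero, and bounded its mass from both sides. We give a short proof of their theorem in which the Volterra Riccati equation is never solved. Each bound is obtained by inserting an explicit function into a stochastic exponential. The argument also shows that the constant in their lower bound is sharp for small times, and that the atom is present at every positive time.
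\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The variance in the rough Heston model \cite{ER19}, and more generally in the Volterra Heston model \cite{ALP19}, is a nonnegative solution of
\begin{equation}\label{eq:X}
 X_t=x_0+\int_0^tK(t-s)(b+\beta X_s)\dd s+\sigma\int_0^tK(t-s)\sqrt{X_s}\dd B_s .
\end{equation}
Here $B$ is a Brownian motion, $x_0,b\ge0$, $\beta\in\R$ and $\sigma>0$. As in \cite{FGW26}, we impose the following condition.
\begin{enumerate}
\item[(K)] The kernel $K\in L^2_{\mathrm{loc}}(\R_+)$ is completely monotone and nonzero. For some $\gamma\in(0,1]$ and every $T>0$, the quantity $\int_0^hK(t)^2\dd t+\int_0^T|K(t+h)-K(t)|^2\dd t$ is at most $C_Th^{2\gamma}$ for all $h>0$.
\end{enumerate}
Equation \eqref{eq:X} then has a continuous nonnegative weak solution, unique in law \cite[Theorem 6.1]{ALP19}. We fix such a solution. We are concerned with rough kernels, meaning that
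\begin{equation}\label{eq:RV}
 K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)}\ell(t),\qquad \alpha\in(1/2,1),
\end{equation}
with $\ell>0$ slowly varying at zero. The choice $\ell\equiv1$ gives the \emph{fractional kernel}.

For these kernels no Feller condition can keep $X$ away from the boundary. Friesen, Gerhold and Wiedermann \cite[Theorem 1.6]{FGW26} showed that $X_t$ has an atom at zero and gave two-sided bounds on its mass. Independently, Bourdon and Jeannin \cite{BJ26} obtained the lower bound for the fractional kernel with $\beta\le0$. In the latter setting, Neuman \cite[Lemma 2.1]{N26} gave a concise treatment of the underlying Riccati equation, which includes the exact small-time behaviour of its maximal solution. Xiong and Zheng \cite{XZ26} found an atom for the fractional kernel and more general power diffusion coefficients.

\subsection{Rough case}

We prove \cite[Theorem 1.6]{FGW26} in a stronger form. The separate results of that paper on regular kernels and limit distributions are not considered here. Keeping its notation, we set
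\[
 C_*(\alpha)=2(2\alpha-1)\frac{\Gamma(1-\alpha)}{\Gamma(2-2\alpha)},\qquad
 \Lambda_\alpha(t)=x_0\frac{\Gamma(1-\alpha)}{\Gamma(2-2\alpha)}\frac{t^{1-2\alpha}}{\ell(t)^2}+\frac{b}{1-\alpha}\frac{t^{1-\alpha}}{\ell(t)},
\]
and $\beta^+=\max\{\beta,0\}$.

\begin{Theorem}[Atom at zero]\label{thm:main}
Suppose that \textup{(K)} and \eqref{eq:RV} hold.
\begin{enumerate}
\item[(a)] For each $\varepsilon\in(0,1)$ there is $t_0>0$ such that, for $t\in(0,t_0)$,
\[
 \exp\left(-(1+\varepsilon)\frac{C_*(\alpha)\Lambda_\alpha(t)}{\sigma^2}\right)
 \le\P[X_t=0]\le
 \exp\left(-(1-\varepsilon)\frac{C_*(\alpha)\Lambda_\alpha(t)}{\sigma^2}\right).
\]
\item[(b)] For the fractional kernel and every $t>0$,
\[
 \P[X_t=0]\ge\exp\left(-\frac{C_*(\alpha)\Lambda_\alpha(t)}{\sigma^2}-\frac{2\beta^+}{\sigma^2}\left[x_0\frac{t^{1-\alpha}}{\Gamma(2-\alpha)}+bt\right]\right),
\]
with equality if $\beta=0$.
\item[(c)] For general $\ell$, one has $\P[X_t=0]>0$ for every $t>0$.
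\end{enumerate}
\end{Theorem}

The statement in \cite{FGW26} consists of (a) and (b), except that its upper bound has the constant $C^*(\alpha)=\Gamma(3\alpha-1)/(2\Gamma(2\alpha-1))$ in place of $C_*(\alpha)$. It follows from Theorem~\ref{thm:main} because
\[
 \frac{C^*(\alpha)}{C_*(\alpha)}=\frac{\Gamma(3\alpha-1)}{4\Gamma(2\alpha)}\cdot\frac{\Gamma(2-2\alpha)}{\Gamma(1-\alpha)}<1 .
\]
Indeed, $\frac12<\Gamma<2$ on $[\frac12,2]$, and $\Gamma$ decreases on $(0,1)$. Part (c) confirms an expectation expressed in \cite[Section 1.6]{FGW26}.

\subsection{Test functions in place of the Volterra Riccati equation}

By \cite[Chapter~5, Theorem~5.4]{GLS90}, and since $K(0+)=\infty$, there is a locally integrable, completely monotone function $L>0$ with $L*K=1$ on $(0,\infty)$. This is the resolvent of the first kind. We put $c=\sigma^2/2$ and
\[
 D\varphi=(L*\varphi)',\qquad \cR\varphi=D\varphi-\beta\varphi+c\varphi^2,\qquad
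 \Phi_t(\varphi)=x_0(L*\varphi)(t)+b\int_0^t\varphi(s)\dd s .
\]
Note that $DK=0$ and $D1=L$, and that $\Phi_t$ is a positive linear functional.

The proofs in \cite{BJ26,FGW26,N26} go through the Laplace transform $\E[\mathrm e^{-uX_t}]=\mathrm e^{-\Phi_t(V_u)}$, where $V_u$ solves the Riccati equation $\cR V_u=0$ with $(L*V_u)(0+)=u$. Their task is to control the implicitly defined function $V_u$ as $u\to\infty$. In \cite{FGW26} this takes a H\"older bootstrap, a comparison principle, the construction of the maximal solution, a scaling argument and a contraction argument in weighted spaces. The shorter route in \cite{N26} for the fractional kernel also uses regularity of $V_u$, comparison and scaling.

We use neither $V_u$ nor the transform formula, so none of these steps is needed. Instead, we read off $\P[X_t=0]$ from the stochastic exponential of $-\sigma\int\varphi(t-s)\sqrt{X_s}\dd B_s$ for explicit functions $\varphi$. The main point is to allow $\varphi\notin L^2$. If $\cR\varphi\ge0$, the exponential is then a bounded martingale which tends to zero on $\{X_t>0\}$, so all its mass must come from $\{X_t=0\}$. A linear combination of $L$ and $1$ gives the lower bounds in this way. A multiple of $L\log(1+uK/L)$ satisfies $\cR\varphi\le0$ and gives the upper bounds.

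Several ingredients have earlier sources. For Riccati solutions, Lemma~\ref{lem:identity} and the boundedness of the exponential are the computations behind the affine transform formula, see \cite{ALP19} and \cite[Section 2.1]{N26}. Bounded exponential tests, built from solutions of a nonlinear fractional equation, appear in \cite{XZ26}. Our supersolution is a variant of the barriers in \cite[Theorem 3.2]{FGW26}, and Lemma~\ref{lem:D}(b) is a case of Marchaud's formula, cf.\ \cite[(2.7)]{N26}. Singular barriers are also a classical tool for superprocesses \cite{I88}.

\subsection{Structure of the work}

Section~\ref{sec:mart} turns the sign of $\cR\varphi$ into a bound on the atom. Section~\ref{sec:bounds} applies this to the two test functions, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. The appendix derives the required asymptotics of $L$ from Karamata's theorems.

\section{Exponential martingales}\label{sec:mart}

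Let $\cT=L^1_{\mathrm{loc}}(\R_+)\cap C^1((0,\infty))$, and write $\varphi_\delta=\varphi\mathbf 1_{(\delta,\infty)}$ for $\delta>0$. We begin with two properties of $D$.

\begin{Lemma}[Truncation]\label{lem:D}
Let $\varphi\in\cT$. Then $L*\varphi\in C^1((0,\infty))$, and $L*\varphi_\delta$ is locally absolutely continuous on $\R_+$. If $\varphi\ge0$ on $(0,s]$, then the following hold.
\begin{enumerate}
\item[(a)] $D\varphi_\delta(s)\ge D\varphi(s)$ for $0<\delta<s$.
\item[(b)] If $\varphi(s)=0$, then $-D\varphi(s)=\int_0^s|L'(s-r)|\varphi(r)\dd r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $L*\varphi_\delta$ vanishes on $[0,\delta]$ and equals $\int_0^{s-\delta}L(r)\varphi(s-r)\dd r$ at $s>\delta$. Hence, for $s>\delta$,
\begin{align*}
 D\varphi_\delta(s)&=L(s-\delta)\varphi(\delta)+\int_0^{s-\delta}L(r)\varphi'(s-r)\dd r,\\
 D\varphi(s)&=D\varphi_\delta(s)+\int_0^\delta L'(s-r)\varphi(r)\dd r .
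\end{align*}
These formulas give the regularity claims, and also (a) because $L'\le0$. If $\varphi(s)=0$, then $\varphi(\delta)=O(s-\delta)$ as $\delta\nearrow s$. Since $(s-\delta)L(s-\delta)\le\int_0^{s-\delta}L(r)\dd r\to0$, we get $D\varphi_\delta(s)\to0$, and (b) follows by monotone convergence.
\end{proof}

Fix $t>0$. For $\varphi\in L^2(0,t)$ define
\[
 Z(\varphi)=\exp\left(-\sigma\int_0^t\varphi(t-s)\sqrt{X_s}\dd B_s-c\int_0^t\varphi(t-s)^2X_s\dd s\right).
\]
This is the terminal value of a nonnegative local martingale started at $1$, so $\E[Z(\varphi)]\le1$.

\begin{Lemma}[Pathwise form of the exponential]\label{lem:identity}
Let $\varphi\in L^2(0,t)$ be such that $L*\varphi$ is absolutely continuous on $(0,t]$, with finite limit $u$ at zero. Then, almost surely,
\[
 Z(\varphi)=\exp\left(\Phi_t(\varphi)-uX_t-\int_0^tX_{t-s}\,\cR\varphi(s)\dd s\right).
\]
\end{Lemma}

\begin{proof}
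The finite signed measure $\mu(\mathrm ds)=u\delta_0(\mathrm ds)+D\varphi(s)\dd s$ on $[0,t]$ satisfies $1*\mu=L*\varphi$. Convolving with $K$ and differentiating gives $K*\mu=\varphi$ almost everywhere. By the stochastic Fubini theorem \cite[Lemma 2.1]{ALP19}, one has $\mu*(K*\mathrm dY)=(\mu*K)*\mathrm dY$ for every continuous local martingale $Y$ whose bracket has a locally bounded density. Convolving \eqref{eq:X} with $\mu$ therefore yields
\[
 uX_t+\int_0^tX_{t-s}D\varphi(s)\dd s=\Phi_t(\varphi)+\beta\int_0^tX_{t-s}\varphi(s)\dd s+\sigma\int_0^t\varphi(t-s)\sqrt{X_s}\dd B_s .
\]
Use this to eliminate the stochastic integral from $Z(\varphi)$.
\end{proof}

The next result is the source of all our bounds.

\begin{Proposition}[Criterion for the atom]\label{prop:criterion}
Let $t>0$ and $0\le\varphi\in\cT$.
\begin{enumerate}
\item[(a)] If $\cR\varphi\ge0$ on $(0,t]$ and $\varphi\notin L^2(0,t)$, then $\P[X_t=0]\ge\mathrm e^{-\Phi_t(\varphi)}$.
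\item[(b)] If $\cR\varphi\le0$ and $\varphi/K$ is bounded on $(0,t]$, then $\P[X_t=0]\le\mathrm e^{-\Phi_t(\varphi)}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) For $0\le r<t$ set
\[
 N_r=\sigma\int_0^r\varphi(t-s)\sqrt{X_s}\dd B_s,\qquad
 M_r=\exp\left(-N_r-\tfrac12\langle N\rangle_r\right)=Z(\varphi_{t-r}).
\]
We have $\cR\varphi_\delta=0$ on $(0,\delta)$, and $\cR\varphi_\delta\ge\cR\varphi\ge0$ on $(\delta,t]$ by Lemma~\ref{lem:D}(a). Since $X\ge0$, Lemma~\ref{lem:identity} with $u=0$ gives
\[
 M_r\le\mathrm e^{\Phi_t(\varphi_{t-r})}\le\mathrm e^{\Phi_t(\varphi)} .
\]
So the continuous local martingale $M$ is a bounded martingale, and
\[
 1=\E[M_r]\le\mathrm e^{\Phi_t(\varphi)}\,\P[X_t=0]+\E\big[M_r\mathbf 1_{\{X_t>0\}}\big].
\]
Let $r\nearrow t$. On $\{X_t>0\}$ we have $\langle N\rangle_r=\sigma^2\int_0^r\varphi(t-s)^2X_s\dd s\to\infty$, because $X$ is continuous and $\varphi^2$ is not integrable at zero. As $N$ is a Brownian motion run with the clock $\langle N\rangle$, it follows that $N_r/\langle N\rangle_r\to0$, and hence $M_r\to0$, on this event. The last expectation thus tends to zero by bounded convergence.

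(b) From $0\le\varphi\le CK$ we get $\varphi\in L^2(0,t)$ and $0\le L*\varphi\le C$. The function $|\beta|\varphi-D\varphi$ is nonnegative and has a bounded primitive on $(0,t]$, so $D\varphi\in L^1(0,t)$. Hence Lemma~\ref{lem:identity} applies and shows that $Z(\varphi)\ge\mathrm e^{\Phi_t(\varphi)}$ on $\{X_t=0\}$. Now use $\E[Z(\varphi)]\le1$.
\end{proof}

\section{Bounds from explicit test functions}\label{sec:bounds}

Define
\[
 \kappa(s)=-\frac{DL(s)}{L(s)^2},\qquad \kappa_0=(2\alpha-1)\frac{\Gamma(1-\alpha)^2}{\Gamma(2-2\alpha)}>0 .
\]
The function $\kappa$ is continuous on $(0,\infty)$ by Lemma~\ref{lem:D}. By Lemma~\ref{lem:RV}, it tends to $\kappa_0$ at zero, and $\kappa\equiv\kappa_0$ for the fractional kernel. In particular, $\bar\kappa(t)=\sup_{0<s\le t}\kappa(s)$ lies in $[\kappa_0,\infty)$ for every $t>0$.

\subsection{The lower bound}

\begin{Proposition}[Lower bound]\label{prop:lower}
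For every $t>0$,
\[
 \P[X_t=0]\ge\exp\left(-\frac{\bar\kappa(t)\Phi_t(L)+\beta^+\Phi_t(1)}{c}\right).
\]
\end{Proposition}

\begin{proof}
Let $k=\bar\kappa(t)$ and $\varphi=(kL+\beta^+)/c$. On $(0,t]$ we have
\[
 c\,\cR\varphi=k\,DL+\beta^+L+(kL+\beta^+)(kL+\beta^+-\beta)\ge k(k-\kappa)L^2\ge0 .
\]
Since $L$ is regularly varying with index $-\alpha<-1/2$ by Lemma~\ref{lem:RV}, $\varphi\notin L^2(0,t)$. Apply Proposition~\ref{prop:criterion}(a).
\end{proof}

\subsection{The upper bound}

To match this bound, we approximate $L$ by functions that are $O(K)$ at zero. We use a logarithmic cut-off, for which the following inequality is needed. Let $q(x)=\int_0^1\frac{xv}{1+xv}\dd v$ for $x\ge0$, and note that $q(x)\to1$ as $x\to\infty$.

\begin{Lemma}\label{lem:log}
For $0<\lambda\le1$ and $0<a\le A$,
\[
 \log\big(1+\lambda(\mathrm e^a-1)\big)-\lambda a\ge(1-\lambda)\,q(\lambda A)\,\frac{a^2}{A}.
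\]
\end{Lemma}

\begin{proof}
Denote the left-hand side by $F(a)$. For $v\in[0,1]$,
\[
 F'(va)=(1-\lambda)\frac{\lambda(\mathrm e^{va}-1)}{1+\lambda(\mathrm e^{va}-1)}
 \ge(1-\lambda)\frac{\lambda va}{1+\lambda va}
 \ge(1-\lambda)\frac aA\,\frac{\lambda Av}{1+\lambda Av}.
\]
Insert this into $F(a)=a\int_0^1F'(va)\dd v$.
\end{proof}

\begin{Proposition}[Upper bound]\label{prop:upper}
For each $k\in(0,\kappa_0)$ there is $t_0>0$ such that
\[
 \P[X_t=0]\le\exp\left(-\frac{k\,\Phi_t(L)}{c}\right),\qquad t\in(0,t_0).
\]
For the fractional kernel with $\beta=0$, one can take $t_0=\infty$.
\end{Proposition}

\begin{proof}
Let $\rho=K/L$. By Lemma~\ref{lem:RV}(a), $s\rho'(s)/\rho(s)\to2\alpha-1>0$ as $s\searrow0$. Thus $\rho$ increases on some interval $(0,t_1)$, with $t_1=\infty$ for the fractional kernel. For $t<t_1$ and $A>0$ define
\[
 a(s)=\log\left(1+(\mathrm e^A-1)\frac{\rho(s)}{\rho(t)}\right),\qquad g(s)=\frac{a(s)}{A}L(s).
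\]
Since $\log(1+x)\le x$, the ratio $g/K$ is bounded, and $g\in\cT$. On $(0,t]$ we have $0<g\le L$, and $g\to L$ pointwise as $A\to\infty$.

\textit{Step 1. A differential inequality.}
Let $0<r\le s\le t$ and $\lambda=\rho(r)/\rho(s)\in(0,1]$. Then $a(r)=\log(1+\lambda(\mathrm e^{a(s)}-1))$, so Lemma~\ref{lem:log} gives
\begin{equation}\label{eq:gap}
 g(r)-\frac{g(s)}{K(s)}K(r)=\frac{L(r)}{A}\big(a(r)-\lambda a(s)\big)
 \ge L(r)(1-\lambda)\,q(\lambda A)\,\frac{g(s)^2}{L(s)^2}\ge0 .
\end{equation}
Taking $s=t$ and using that $K$ is nonincreasing, we see that $g\ge g(t)=L(t)$ on $(0,t]$. For general $s$, the left-hand side of \eqref{eq:gap} is a function of $r$ that vanishes at $r=s$. We apply Lemma~\ref{lem:D}(b) to it, use $DK=0$, and substitute $r=sy$. This yields
\begin{equation}\label{eq:sub}
 -Dg(s)\ge J_A(s)\,g(s)^2,
\end{equation}
where, with $\lambda=\rho(sy)/\rho(s)$,
\[
 J_A(s)=\int_0^1\frac{s|L'(s(1-y))|}{L(s)}\,\frac{L(sy)}{L(s)}\,(1-\lambda)\,q(\lambda A)\dd y .
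\]
Note that $J_A(s)$ does not depend on $t$.

\textit{Step 2. The constant.}
The integrand of $J_A(s)$ is nonnegative, and its pointwise limit is given by Lemma~\ref{lem:RV}(a). By Fatou's lemma,
\begin{equation}\label{eq:fatou}
 \liminf_{(s,A)\to(0,\infty)}J_A(s)\ge\int_0^1\alpha(1-y)^{-1-\alpha}\big(y^{-\alpha}-y^{\alpha-1}\big)\dd y=\kappa_0 .
\end{equation}
To evaluate the integral, take $K$ fractional, so that $L(y)=y^{-\alpha}/\Gamma(1-\alpha)$. Lemma~\ref{lem:D}(b), applied to $L/L(1)-K/K(1)$ at $s=1$, shows that the integral equals $-DL(1)/L(1)^2=\kappa_0$.

\textit{Step 3. Conclusion.}
Fix $k'\in(k,\kappa_0)$. By \eqref{eq:fatou} and $L(0+)=\infty$, there are $t_0\in(0,t_1]$ and $A_0$ such that
\[
 J_A(s)\ge k'\quad\text{and}\quad(k'-k)L(s)\ge|\beta|\qquad\text{for } s<t_0,\ A\ge A_0 .
\]
For the fractional kernel $J_A(s)$ does not depend on $s$, so $t_0=\infty$ is admissible if $\beta=0$. Let $t<t_0$, $A\ge A_0$ and $\varphi=kg/c$. By \eqref{eq:sub} and $g\ge L(t)$,
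\[
 \cR\varphi=\frac kc\big(Dg-\beta g+kg^2\big)\le\varphi\,\big(|\beta|-(k'-k)g\big)\le0\qquad\text{on }(0,t].
\]
Proposition~\ref{prop:criterion}(b) gives $\P[X_t=0]\le\exp(-k\Phi_t(g)/c)$. As $A\to\infty$, we have $\Phi_t(g)\to\Phi_t(L)$ by dominated convergence.
\end{proof}

\section{Boundary behaviour}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (c) is contained in Proposition~\ref{prop:lower}. Since $2\kappa_0=\Gamma(1-\alpha)C_*(\alpha)$, Lemma~\ref{lem:RV}(b) gives
\begin{equation}\label{eq:Phi}
 \frac{\kappa_0\Phi_t(L)}{c}=(1+o(1))\frac{C_*(\alpha)\Lambda_\alpha(t)}{\sigma^2},\qquad t\searrow0 .
\end{equation}
Moreover, $\bar\kappa(t)\to\kappa_0$, and $\Phi_t(1)\le\Phi_t(L)/L(t)$ with $L(t)\to\infty$. Hence (a) follows from Proposition~\ref{prop:lower}, and from Proposition~\ref{prop:upper} with $k=(1-\varepsilon/2)\kappa_0$.

For the fractional kernel, \eqref{eq:Phi} holds for all $t>0$ without the error term. Also $\bar\kappa\equiv\kappa_0$ and $\Phi_t(1)=x_0t^{1-\alpha}/\Gamma(2-\alpha)+bt$. Proposition~\ref{prop:lower} is then the inequality in (b). If $\beta=0$, letting $k\nearrow\kappa_0$ in Proposition~\ref{prop:upper} gives the reverse inequality for every $t>0$.
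\end{proof}

\appendix

\section{Auxiliary asymptotic results}

We use Karamata's theorems in the following form \cite[Section 1.5.6 and Theorem 1.7.1$'$]{BGT87}. Let $f\ge0$ be locally integrable with Laplace transform $\widehat f$ finite on $(0,\infty)$, let $p>0$, and let $m$ be slowly varying at zero. Then, as $t\searrow0$ and $z\to\infty$,
\[
 f(t)\sim\frac{t^{p-1}m(t)}{\Gamma(p)}
 \quad\Longrightarrow\quad
 \int_0^tf(s)\dd s\sim\frac{t^{p}m(t)}{\Gamma(1+p)}
 \quad\Longleftrightarrow\quad
 \widehat f(z)\sim z^{-p}m(1/z).
\]
The consequences below are routine; see \cite[Appendix A]{FGW26} for related statements.

\begin{Lemma}\label{lem:RV}
Suppose that \textup{(K)} and \eqref{eq:RV} hold. Then, as $t\searrow0$,
\begin{enumerate}
\item[(a)] $\displaystyle L(t)\sim\frac{t^{-\alpha}}{\Gamma(1-\alpha)\ell(t)}$, \quad $\displaystyle\frac{tK'(t)}{K(t)}\to\alpha-1$, \quad $\displaystyle\frac{tL'(t)}{L(t)}\to-\alpha$;
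\smallskip
\item[(b)] $\displaystyle\int_0^tL(s)\dd s\sim\frac{t^{1-\alpha}}{\Gamma(2-\alpha)\ell(t)}$, \quad $\displaystyle(L*L)(t)\sim\frac{t^{1-2\alpha}}{\Gamma(2-2\alpha)\ell(t)^2}$, \quad $\kappa(t)\to\kappa_0$.
\end{enumerate}
For the fractional kernel, all six relations are equalities for every $t>0$.
\end{Lemma}

\begin{proof}
The fractional case follows from the beta integral. In general, $\widehat K(z)\sim z^{-\alpha}\ell(1/z)$, so $\widehat L(z)=1/(z\widehat K(z))\sim z^{\alpha-1}/\ell(1/z)$. This gives the first relation in (b).

If $F>0$ is regularly varying at zero with index $p$ and $F'$ is monotone, then $tF'(t)/F(t)\to p$. Indeed, this ratio lies between the values of $(F(ty)/F(t)-1)/(y-1)$ at $y=1\pm h$, and we let first $t$ and then $h$ tend to zero. Applying this to $1*L$, $K$ and $L$ in turn proves (a).

Write $e(s)=sL'(s)/L(s)$, which is bounded on bounded intervals, and
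\begin{equation}\label{eq:LL}
 (L*L)(t)=t\int_0^1L(ty)L(t(1-y))\dd y .
\end{equation}
Fix $\alpha'\in(\alpha,1)$. Since $e\ge-\alpha'$ near zero, $L(ty)/L(t)\le y^{-\alpha'}$ for $y\in(0,1)$ and small $t$. Dominated convergence gives
\[
 (L*L)(t)\sim\frac{\Gamma(1-\alpha)^2}{\Gamma(2-2\alpha)}\,tL(t)^2,
\]
which is the second relation in (b). As $e$ is locally bounded and $L$ is nonincreasing, we may differentiate \eqref{eq:LL} under the integral sign. This gives
\[
 t\,DL(t)=\int_0^t\big(1+e(s)+e(t-s)\big)L(s)L(t-s)\dd s\sim(1-2\alpha)(L*L)(t),
\]
and therefore $\kappa(t)\to\kappa_0$.
\end{proof}

\end{document}
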